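\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Eigenfunctions for Sinai billiards]
{Eigenfunctions for Sinai billiards: an elementary argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{in}

In this note we give a short and elementary proof of a theorem of Burq and Zworski \cite[Theorem 2]{BZ1}: every neighbourhood of the obstacle in a Sinai billiard carries a fixed proportion of the mass of every eigenfunction. The precise statement is Theorem \ref{t:s} below. The proof uses Parseval's identity, the compactness of $H^3\subset H^2$ on a torus, and linear algebra. It is the same for all obstacles, boundary conditions, flat tori and dimensions, and it also gives the other theorem of \cite{BZ1}, on partially rectangular billiards.

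The argument of \cite{BZ1} was developed by Marzuola \cite{Ma}, streamlined and extended to polygons by Hassell--Hillairet--Marzuola \cite{HHM}, and carried over to polyhedra by Ceki\'c--Georgiev--Mukherjee \cite{CGM}. All the proofs we know of follow one plan. One constructs a semiclassical measure, shows that it is invariant under the flow, and classifies the trajectories which miss the obstacle. One then isolates a cylinder of periodic trajectories by a microlocal cut-off and applies the control estimate for rectangles \cite{BZ2},\cite{BZ3}. For a torus without an obstacle there are also proofs by Fourier series, due to Connes \cite{Co}, Jaffard \cite{Ja} and Komornik \cite{Ko}, which rest on the distribution of lattice points. These results do not transfer to the billiard by a cut-off $\chi$, since estimating $[\Delta,\chi]u$ in $L^2$ costs the square root of the eigenvalue.

None of these ingredients is used here. Starting from a sequence of counterexamples, we shift frequencies and mollify to obtain a sequence $w_n$ which converges {\em strongly} to a function $w\neq0$ vanishing near the boundary of the obstacle. Away from that boundary $w_n$ solves a constant coefficient equation $P_nw_n=0$. The coefficients may be unbounded, so instead of passing to the limit in the equation we pair it with $P_nw$. Since the $P_n$ lie in a finite dimensional space, this gives $P_nw=0$ for large $n$. Thus $w$ is a trigonometric polynomial, and it cannot vanish on an open set.

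\section{Preliminaries}
\label{pr}

This section contains the two facts about Fourier series that we need. Let $\T=\R^d/\Lambda$ be a flat torus, with Lebesgue measure normalized to have mass one, and let $\Lambda^*=\{k\in\R^d:\ k\cdot\Lambda\subset2\pi\Z\}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T)$, and put $D=-i\nabla$ and $\|w\|_{H^s}^2=\sum_{|\alpha|\leq s}\|\partial^\alpha w\|^2$. For $A\subset\T$, the open set of points at distance less than $r$ from $A$ is denoted by $A_r$.

Given $r>0$, fix $g\in\CI(\T)$ with $\|g\|=1$ and $\supp g\subset\{0\}_r$. For $v\in L^2(\T)$ define the smooth functions
\[
G_kv(x)=\int_\T g(x-y)\,e^{-ik\cdot y}v(y)\,dy\,,\qquad k\in\Lambda^*\,.
\]
This is the windowed Fourier transform, and the following properties are standard; see \cite[Chapter 3]{Gr} for background.

\begin{prop}
\label{p:1}
Let $K\subset\T$ be closed and let $v\in L^2(\T)$. Then
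\begin{equation}
\label{eq:sum}
\begin{gathered}
\sum_k\|G_kv\|^2=\|v\|^2\,,\qquad
\sum_k\|G_kv\|_{H^3}^2=\|g\|_{H^3}^2\|v\|^2\,,\\
\sum_k\|G_kv\|_{L^2(K_r)}^2\leq\|v\|_{L^2(K_{2r})}^2\,.
\end{gathered}
\end{equation}
If $\lambda\in\CC$, $f\in L^2(\T)$, and $(-\Delta-\lambda)v=f$ in $\T\setminus K$ in the sense of distributions, then
\begin{equation}
\label{eq:shift}
\big((D+k)^2-\lambda\big)G_kv=G_kf\quad\text{on }\T\setminus K_r\,.
\end{equation}
\end{prop}

\begin{proof}
For fixed $x$, the number $\partial^\alpha G_kv(x)$ is the $k$th Fourier coefficient of the function $y\mapsto(\partial^\alpha g)(x-y)v(y)$. Hence
\[
\sum_k|\partial^\alpha G_kv(x)|^2=\int_\T|(\partial^\alpha g)(x-y)|^2\,|v(y)|^2\,dy\,.
\]
Integration over $x\in\T$ gives the two identities in \eqref{eq:sum}. Integration over $x\in K_r$, with $\alpha=0$, gives the inequality, as only $y\in K_{2r}$ then contribute.

Since $(D+k)(e^{-ik\cdot x}v)=e^{-ik\cdot x}Dv$, the difference of the two sides of \eqref{eq:shift} is the convolution of $g$ with the distribution $e^{-ik\cdot x}\big((-\Delta-\lambda)v-f\big)$. That distribution is supported in $K$, so the convolution is supported in $K_r$.
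\end{proof}

Let $\mathcal P$ be the finite dimensional space of differential operators of order at most two with constant complex coefficients. The point of the next proposition is that $P$ enters the right hand side only through $\|Pw\|$, however large its coefficients may be.

\begin{prop}
\label{p:2}
For every $w\in H^2(\T)$ there is a constant $C_w$ such that
\begin{equation}
\label{eq:key}
|\langle Pz,Pw\rangle|\leq C_w\,\|z\|_{H^2}\,\|Pw\|^2
\qquad\text{for all }P\in\mathcal P,\ z\in H^2(\T)\,.
\end{equation}
\end{prop}

\begin{proof}
Choose $Q_1,\dots,Q_N\in\mathcal P$ so that the functions $Q_jw$ form an orthonormal basis of $\{Pw:P\in\mathcal P\}\subset L^2(\T)$. Given $P$, write $Pw=\sum c_jQ_jw$ and put $Q=\sum c_jQ_j$. Then $\sum|c_j|^2=\|Pw\|^2$, so
\[
\|Qz\|\leq\|Pw\|\Big(\sum_j\|Q_jz\|^2\Big)^{1/2}\leq C_w\|Pw\|\,\|z\|_{H^2}\,.
\]
The operators $P$ and $Q$ are Fourier multipliers and $Pw=Qw$, so their symbols agree at every $m\in\Lambda^*$ with $\widehat w(m)\neq0$. Only such $m$ occur in the Fourier series of $Pw$. By Parseval's identity $\langle Pz,Pw\rangle=\langle Qz,Pw\rangle$, and \eqref{eq:key} follows from the Cauchy--Schwarz inequality.
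\end{proof}

\section{Flat tori}
\label{ft}

We now prove an estimate on the torus in which no equation is imposed on a closed set $K$. This set plays the role of the black box of \cite{BZ2}.

Several devices in the proof are familiar. The overall scheme is the compactness--uniqueness argument of Bardos--Lebeau--Rauch \cite{BLR}. The choice of a good window by averaging is a frequency space version of an argument of Lieb \cite{Li}. Shifts of frequency clusters towards the origin are used on tori by Burq--Zhu \cite{BZh}, and bounded frequency scales are central to the two-microlocal analysis of Anantharaman--Maci\`a \cite{AM}. Both of those papers proceed by reducing the dimension. Here that is replaced by the pairing \eqref{eq:pair} together with Proposition \ref{p:2}, a step which we have not seen elsewhere.

\begin{thm}
\label{t:1}
Let $K\subset\T$ be closed and non-empty, and let $\omega$ be an open neighbourhood of $K$. There is a constant $C$ such that for all $\lambda\in\CC$ and $v,f\in L^2(\T)$,
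\begin{equation}
\label{eq:t1}
(-\Delta-\lambda)v=f\ \text{ in }\T\setminus K
\ \Longrightarrow\
\|v\|^2\leq C\big(\|f\|^2+\|v\|_{L^2(\omega)}^2\big)\,.
\end{equation}
\end{thm}

\begin{proof}
Take $r>0$ with $K_{2r}\subset\omega$, and let $g$ and $G_k$ be as in Sect.~\ref{pr}. If the theorem fails, there are $\lambda_n,v_n,f_n$ satisfying the equation in \eqref{eq:t1} with
\[
\|v_n\|=1\,,\qquad\|f_n\|^2+\|v_n\|^2_{L^2(\omega)}\leq1/n\,.
\]
Put $M=\|g\|_{H^3}^2+2$. By \eqref{eq:sum},
\[
\sum_k\Big(\|G_kv_n\|_{H^3}^2+n\|G_kv_n\|_{L^2(K_r)}^2+n\|G_kf_n\|^2\Big)
\leq M-1<\sum_kM\|G_kv_n\|^2\,.
\]
So for some $k=k_n$ the term on the left is strictly smaller than the term on the right. In particular $G_{k_n}v_n\neq0$, and we can set
\[
w_n=\frac{G_{k_n}v_n}{\|G_{k_n}v_n\|}\,,\qquad
h_n=\frac{G_{k_n}f_n}{\|G_{k_n}v_n\|}\,,\qquad
P_n=(D+k_n)^2-\lambda_n\in\mathcal P\,.
\]
Then
\[
\|w_n\|=1\,,\qquad\|w_n\|_{H^3}^2\leq M\,,\qquad
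\|w_n\|_{L^2(K_r)}^2+\|h_n\|^2\leq M/n\,.
\]
The inclusion $H^3(\T)\subset H^2(\T)$ is compact, so after passing to a subsequence we have $w_n\to w$ in $H^2(\T)$, where $\|w\|=1$ and $w=0$ on the open set $K_r$.

Now $P_nw$ vanishes on $K_r$, while $P_nw_n=h_n$ outside $K_r$ by \eqref{eq:shift}. Therefore
\begin{equation}
\label{eq:pair}
\langle P_nw_n,P_nw\rangle=\langle h_n,P_nw\rangle\,.
\end{equation}
Using this and Proposition \ref{p:2} with $z=w-w_n$, we obtain
\begin{align*}
\|P_nw\|^2&=\langle h_n,P_nw\rangle+\langle P_n(w-w_n),P_nw\rangle\\
&\leq\|h_n\|\,\|P_nw\|+C_w\|w-w_n\|_{H^2}\|P_nw\|^2\,.
\end{align*}
For large $n$ we have $C_w\|w-w_n\|_{H^2}\leq1/2$, and hence $\|P_nw\|\leq2\|h_n\|\to0$. That is,
\[
-\Delta w+2k_n\cdot Dw+(|k_n|^2-\lambda_n)w\longrightarrow0\quad\text{in }L^2(\T)\,.
\]

The span of $w,D_1w,\dots,D_dw$ is finite dimensional, hence closed, so it contains $\Delta w$. Thus $-\Delta w+b\cdot Dw+cw=0$ on all of $\T$, for some $b\in\CC^d$ and $c\in\CC$. It follows that $\widehat w(m)=0$ unless $|m|^2+b\cdot m+c=0$, which holds for only finitely many $m\in\Lambda^*$. So $w$ is a trigonometric polynomial. It vanishes on the non-empty open set $K_r$, and therefore everywhere, contradicting $\|w\|=1$.
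\end{proof}

\section{Applications}
\label{app}

To apply Theorem \ref{t:1} to a billiard we only have to regard an eigenfunction as a function on a torus. We begin with \cite[Theorem 1]{BZ1}, which goes back to \cite{BZ3} and covers the Bunimovich stadium. It is not needed for the Sinai billiard.

\begin{thm}
\label{t:r}
Let $\Omega$ be a planar billiard with piecewise smooth boundary which contains $R=[0,1]_x\times[0,a]_y$, and suppose that the sides $y=0$ and $y=a$ of $R$ lie in $\partial\Omega$. Let $V$ be a neighbourhood in $\Omega$ of the other two sides. Then there is $C$ such that every Dirichlet or Neumann eigenfunction $u$ of $\Omega$ satisfies
\[
\int_V|u|^2\geq\frac1C\int_R|u|^2\,.
\]
\end{thm}

\begin{proof}
Extend $u|_R$ to $[0,1]\times[-a,a]$, as an odd function of $y$ in the Dirichlet case and as an even one in the Neumann case. This defines $v\in L^2(\T)$, where $\T=(\R/\Z)\times(\R/2a\Z)$. By the reflection principle $v$ satisfies the eigenvalue equation outside the circle $K=\{x=0\}$. For small $\rho>0$ the set $V$ contains all points of $R$ with $x<\rho$ or $x>1-\rho$. Apply Theorem \ref{t:1} with $\omega=K_\rho$ and $f=0$.
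\end{proof}

We turn to the main result. Let $\mathcal O\subset\T$ be any non-empty closed set, the obstacle, and let $S=\T\setminus\mathcal O$ be non-empty. The Sinai billiard of \cite{BZ1} is the case in which $\T$ is the square two-dimensional torus and $\mathcal O$ is strictly convex with smooth boundary.

\begin{thm}
\label{t:s}
Let $V$ be the intersection of $S$ with an open neighbourhood of $\partial\mathcal O$. There is a constant $C$, depending only on $S$ and $V$, such that for all $\lambda\in\CC$ and $u,f\in L^2(S)$,
\begin{equation}
\label{eq:res}
(-\Delta-\lambda)u=f\ \text{ in }S
\ \Longrightarrow\
\|u\|_{L^2(S)}^2\leq C\big(\|f\|_{L^2(S)}^2+\|u\|_{L^2(V)}^2\big)\,.
\end{equation}
In particular, every eigenfunction $u$ of the Dirichlet or Neumann Laplacian on $S$ satisfies
\begin{equation}
\label{eq:ts}
\int_V|u|^2\geq\frac1C\int_S|u|^2\,.
\end{equation}
\end{thm}

\begin{proof}
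The closed set $K=\partial\mathcal O$ is non-empty because $\T$ is connected. Write $V=\omega\cap S$ with $\omega$ an open neighbourhood of $K$, and extend $u$ and $f$ by zero to $\T$. The equation then holds in $S$ and in the interior of $\mathcal O$, that is, in $\T\setminus K$. So \eqref{eq:res} follows from \eqref{eq:t1}, and $f=0$ gives \eqref{eq:ts}.
\end{proof}

\begin{rem}
No boundary condition on $\partial\mathcal O$ was used, and the obstacle may be disconnected, polygonal, or a union of slits. If there is no obstacle, \eqref{eq:res} holds for every non-empty open $V$: take $K$ in Theorem \ref{t:1} to be a point of $V$. An obstacle inside a square with Dirichlet or Neumann walls reduces to Theorem \ref{t:s} by reflection in the walls. This covers the extensions listed in \cite[Remark 1]{BZ1}.
\end{rem}

\begin{rem}
Inequality \eqref{eq:res} contains the inhomogeneous estimate of \cite[Remark 2]{BZ1}, from which exact controllability of the Schr\"odinger equation is deduced there. We never assumed that $\lambda_n\to\infty$, so bounded values of $\lambda$ need no separate unique continuation argument.
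\end{rem}

\begin{rem}
As in \cite{BZ1}, the proof is by contradiction and gives no value for $C$. It relies on the translations of the torus, and we make no claim about the general polygons and polyhedra of \cite{HHM} and \cite{CGM}.
\end{rem}

\end{document}
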